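# Five directions illuminate every three-dimensional body of constant width

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is conjectured that four directions suffice to illuminate any convex body of constant width in $\mathbb R^3$. Lassak and Weissbach showed in the 1990s that six suffice. This note lowers the bound to five, not only for bodies of constant width but for every intersection of unit balls whose centers form a set of diameter at most $1$. The conjectured value four is obtained when the diameter of the set of centers is less than $2/\sqrt7=0.755\ldots$, and for two classes of bodies of constant width. The full conjecture is not settled here. The main tool is the quadratic form in the support function with which Harrell analyzed the Blaschke–Lebesgue problem. Its negativity confines the normals at vertices to less than a quarter of the sphere.

Mathematics subject classification 52A15, 52A40, 52A55, 52C17

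## I. Introduction.

A boundary point $x$ of a convex body $K$ is *illuminated* by a direction if the ray from $x$ in that direction enters the interior of $K$. The *illumination number* $I(K)$ is the least number of directions that illuminate the whole boundary. It is also the least number of smaller positive homothets of $K$ that cover $K$; see [BeKh18]. In $\mathbb R^3$ it is never less than four.

For three-dimensional bodies of constant width, Lassak [Las97] and Weissbach [Wei96] proved that $I(K)\le6$, and another proof is in [BeKi09]. It is conjectured that $I(K)=4$ for all such bodies [BeKh18]. This would strengthen the three-dimensional case of Borsuk's partition theorem. For higher dimensions see [Sch88, BPR22].

The bound six was extended in [BLNP07] to intersections of unit balls whose centers form a set of diameter $\delta\le1$. This class contains all bodies of constant width $1$. Bezdek [Bez12] showed that for this class four directions suffice if $\delta\le0.577$, and five if $\delta\le0.774$. These are the best previous bounds known to me.

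Those thresholds are what one gets by enclosing each normal cone in a cap and using the best covering of the sphere by four, five or six caps. Such an argument must guard against a large cone in every position. It takes no account of how few large cones one body can have.

This note supplies that information and uses it. The threshold for five directions is raised from $0.774$ to $1$, so that $I(K)\le5$ for every body of constant width. The threshold for four is raised from $0.577$ to $0.755$. A body of constant width also has $I(K)=4$ if its largest normal cone has angular diameter less than $44.4^\circ$, or equal to the maximum possible, $60^\circ$.

The point of departure is Harrell's treatment of the Blaschke–Lebesgue theorem [Har02]. He regards the radii of curvature as functions of the normal and pairs their smallest and largest values at antipodal points. He also writes the surface area as a constant plus a negative definite quadratic form. The same form has recently been used to estimate volumes [Nis26]. Here it bounds the set on which both radii vanish.

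Three other ingredients are borrowed. Random choices of illuminating directions go back at least to Schramm [Sch88]. The reflection in Lemma 2 is Fejér's device for Fagnano's problem. The area estimate in that lemma is a spherical version, for triangles, of an inequality of Kubota [Kub23].

## II. On the Illumination of a Convex Body of Constant Width.

Let $B(z,r)$ denote a closed ball. Throughout, $X\subset\mathbb R^3$ is a compact set of diameter $\delta$, with $0<\delta\le1$, and

$$K=\bigcap_{z\in X}B(z,1).$$

The set $K$ is strictly convex, and it has interior points by Jung's theorem. A body of constant width $1$ is obtained by taking $X$ to be the body itself.

For $x\in\partial K$, let $N(x)\subset S^2$ be the set of outer unit normals at $x$, called the *cone* of $x$. The cones are compact, spherically convex and pairwise disjoint. Each is a point, an arc, or a set with interior. In the last case $x$ is called a *vertex*. There are only countably many vertices.

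Say that a vector $v$ *lights* a set $N\subset S^2$ if $u\cdot v>0$ for every $u\in N$. The direction $-v$ illuminates $x$ exactly when $v$ lights $N(x)$.

**Problem 1**: Find as few vectors as possible such that every cone of $K$ is lit by one of them.

The first step is to carry the cones to the surface of a second body. This duality is standard [BLN24], but the facts needed are quickly proved. Since $K$ is a sublevel set of the convex function $\max_{z\in X}|x-z|^2$, every $u\in N(x)$ has the form

$$u=\sum_i\lambda_iu_i,\qquad \lambda_i\ge0,\quad |u_i|=1,\quad x-u_i\in X .$$

The triangle inequality gives $\sum\lambda_i\ge1$. If $X\subset B(y,r)$ with $r\le1$, then

$$2u_i\cdot(x-y)\ \ge\ |x-y|^2+1-r^2\ \ge\ 0 ,$$

and therefore the same inequality holds with $u$ in place of $u_i$. In other words,

$$X\subset B(y,r),\ \ r\le1\quad\Longrightarrow\quad x-N(x)\subset B(y,r).\tag{1}$$

Let $L$ be the closed convex hull of $X$ and all the sets $x-N(x)$. By (1), $L\subset B(z,\delta)$ for each $z\in X$. Hence $X\subset B(y,\delta)$ for each $y\in L$, and a second use of (1) gives

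$$\operatorname{diam}L=\delta.\tag{2}$$

Also $L\subset B(x,1)$ for $x\in\partial K$. Thus $x-N(x)$ is a piece of a unit sphere lying in $\partial L$. The support functions $p$ of $K$ and $q$ of $L$ satisfy

$$p(u)+q(-u)=1 .$$

For constant width, $L=K$, and this is the usual antipodal relation. Where both radii of curvature of $K$ vanish, both radii of $L$ equal $1$ at the opposite normal.

By (2), every cone has Euclidean diameter $d(N)\le\delta$, and so angular diameter at most $\pi/3$. The smallest cap containing $N$ has an angular radius $r$ with

$$\sin r\le d(N)/\sqrt3.\tag{3}$$

Indeed, the center of its boundary circle lies in the convex hull of the points of $N$ on that circle, so the planar theorem of Jung applies.

Expand $q=\sum_{l\ge0}q_l$ in spherical harmonics. The classical formula for the surface area, valid without smoothness [Gro96], is

$$S(L)=\int_{S^2}\Big(q^2-\tfrac12|\nabla q|^2\Big)
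=4\pi q_0^2-\frac12\sum_{l\ge2}\big(l(l+1)-2\big)\|q_l\|^2 .\tag{4}$$

For constant width the last term is half of the functional $\Phi$ in [Har02]. Write $|N|$ for spherical area.

**Theorem 1**. *The cones at the vertices of $K$ satisfy*

$$\sum_{x\ \mathrm{vertex}}|N(x)|<\pi\delta^2\le\pi .$$

**Proof**. The sets $x-N(x)$ lie on $\partial L$ and on distinct spheres, so they overlap only in null sets. The sum is therefore at most $S(L)$. Since $2q_0$ is the mean width of $L$, (2) and (4) give $S(L)\le\pi\delta^2$. Equality would force $L$ to be a ball of radius at most $1/2$. Its boundary then contains no piece of a unit sphere of positive area, and the sum is zero. ∎

Problem 1 can now be replaced by a question about the sphere alone.

**Problem 2**: Light a family of disjoint convex subsets of $S^2$, each of angular diameter at most $\pi/3$, given that those with interior have total area less than $\pi$.

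**Remarks**.

1. The family may contain uncountably many arcs, about which Theorem 1 says nothing. The directions must be arranged so that arcs do no harm.

2. A unit vector $c$ will serve as a pole, with *equator* $c^\perp\cap S^2$. The *azimuth* of $u\ne\pm c$ is the angular coordinate of its projection on $c^\perp$.

Suppose that a set $N$ of the family meets the equator at $u_1$. Then $u\cdot u_1\ge\frac12$ on $N$, so the azimuths of its points fill a closed interval. Denote the length of that interval by $\Theta(N)$.

**Lemma 2**. *Let $N$ be compact and spherically convex, with angular diameter at most $\pi/3$, and suppose that $N$ meets the equator. Then:*

(a) $\Theta(N)\le\pi/2$ *and* $\Theta(N)\le\pi/3+|N|/0.9$.

(b) *If $N$ is an arc and $\Theta(N)\ge\pi/3$, then $N$ is an arc of the equator of length $\pi/3$.*

**Proof**. Write $\Theta=\Theta(N)$. Let $u_1\in N$ lie on the equator, and let $u_2,u_3\in N$ have the extreme azimuths.

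The mirror image $\bar u_2$ of $u_2$ in the equatorial plane is within $\pi/3$ of $u_1$, hence within $2\pi/3$ of $u_3$. The projections of $u_2$ and $u_3$ on $c^\perp$ therefore have inner product

$$\tfrac12\,(u_2\cdot u_3+\bar u_2\cdot u_3)\ \ge\ \tfrac12\big(\tfrac12-\tfrac12\big)=0 .$$

Both azimuths are within $\pi/3$ of that of $u_1$, so it follows that $\Theta\le\pi/2$.

Let $\sigma$ be half the perimeter of the spherical triangle $u_1u_2u_3$. Reflect $u_1$ in the meridian plane through $u_2$, and also in the meridian plane through $u_3$. The two images lie on the equator at distance $2\Theta$ from each other. They are joined, by way of $u_2$ and $u_3$, by a path of length $2\sigma$. Hence

$$\Theta\le\sigma.\tag{5}$$

We may assume that $e:=\sigma-\pi/3>0$. The sides $a_1,a_2,a_3$ of the triangle are at most $\pi/3$, so $e\le\pi/6$. The three numbers $\sigma-a_i$ are each at least $e$, and their sum is $\pi/3+e$. Since $ab\ge e(a+b-e)$ whenever $a,b\ge e$, their product is at least $e^2(\pi/3-e)$.

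L'Huilier's formula for the area $A$ of the triangle now gives

$$\tan^2\frac A4=\tan\frac\sigma2\,\prod_{i=1}^3\tan\frac{\sigma-a_i}2
\ \ge\ \frac{e^2}{16}\Big(\frac{\pi^2}9-e^2\Big)\ \ge\ \frac{\pi^2e^2}{192}.$$

Thus $\tan(A/4)\ge y$, where $y=0.2267\,e<0.119$. Because $\arctan y\ge y(1-y^2/3)\ge0.995\,y$, we get $A\ge0.9\,e$. The triangle is contained in $N$, so this and (5) prove (a).

For (b), take $u_2,u_3$ to be the ends of the arc. Let $z_i=u_i\cdot c$ and $\rho_i=\sqrt{1-z_i^2}$. Since the arc meets the equator, $z_2z_3\le0$. Then

$$\tfrac12\le u_2\cdot u_3=\rho_2\rho_3\cos\Theta+z_2z_3\le\tfrac12\rho_2\rho_3 .$$

This forces $\rho_2=\rho_3=1$ and $\Theta=\pi/3$. ∎

**Theorem 3**. *If $\delta\le1$, then $I(K)\le5$. In particular, five directions illuminate every body of constant width in $\mathbb R^3$. They may be taken to be the two poles of a great circle together with three equally spaced points on that circle.*

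**Proof**. The equator of $c$ meets a cap with center $o$ and radius $r$ exactly when $|c\cdot o|\le\sin r$. For a uniformly distributed pole $c$ this has probability $\sin r$. By (3), a given cone therefore meets the equator with probability at most $1/\sqrt3$. Theorem 1 then provides a pole $c$ for which

$$\sum_{\substack{x\ \mathrm{vertex}\\ N(x)\cap c^\perp\ne\emptyset}}|N(x)|\ <\ \frac\pi{\sqrt3}.\tag{6}$$

Fix this pole. A cone that misses the equator is lit by $c$ or by $-c$.

For the remaining cones, use the equatorial unit vectors with azimuths $t$, $t+2\pi/3$ and $t+4\pi/3$, where $t$ is taken modulo $2\pi/3$. A cone with azimuth interval $[\alpha,\alpha+\Theta]$ is lit by the equatorial vector of azimuth $a$ precisely when

$$\alpha+\Theta-\pi/2<a<\alpha+\pi/2\pmod{2\pi}.$$

This is an open interval of length $\pi-\Theta$. If $\Theta<\pi/3$, the cone is therefore lit for every $t$. If $\Theta\ge\pi/3$, it rules out a closed interval of values of $t$, of length $\Theta-\pi/3$.

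By Lemma 2(b), a cone without interior can rule out a value of $t$ only if it is an equatorial arc of length $\pi/3$. The cones are disjoint, so there are finitely many of these, and each rules out a single value.

By Lemma 2(a) and (6), the countably many vertices rule out a set of measure at most

$$\frac{\pi}{0.9\sqrt3}<2.02<\frac{2\pi}3 .$$

Some value of $t$ remains, and for it every cone is lit. ∎

To dispense with one of the poles, the three equatorial vectors are tilted toward it. Let $e_1,e_2,e_3$ be equally spaced unit vectors in $c^\perp$, and for $\tau>0$ put

$$v_k=e_k+\tau c .$$

The next lemma shows that a small cone which escapes these three vectors must surround the pole.

**Lemma 4**. *Let $N\subset\{u\cdot c>0\}$ be compact and spherically convex, with angular diameter $\ell\le\pi/3$. Suppose that none of $v_1,v_2,v_3$ lights $N$, and that $c$ is not an interior point of $N$. Then there are $z>0$ and $s\ge0$ with $z^2+s^2=1$ such that*

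$$\tan\frac\ell2\ \ge\ \frac{2\tau z+s}{\sqrt3}.\tag{7}$$

**Proof**. Choose $u_k\in N$ with $u_k\cdot v_k\le0$. Then $u_k\cdot e_k<0$. Measure azimuth so that $-e_k$ has azimuth $2\pi(k-1)/3$. The azimuth of $u_k$ is then $2\pi(k-1)/3+\varphi_k$, with $|\varphi_k|<\pi/2$.

The three cyclic gaps $2\pi/3+\varphi_{k+1}-\varphi_k$ add up to $2\pi$. If all were less than $\pi$, all would be positive, and $c$ would be interior to the triangle $u_1u_2u_3$. After a cyclic relabeling we may therefore assume that $\varphi_3-\varphi_2\ge\pi/3$.

It follows that $u_2$ has azimuth in $(\pi/6,5\pi/6)$, that $u_3$ has azimuth in $(-5\pi/6,-\pi/6)$, and that these azimuths differ by at most $\pi$. The arc $u_2u_3$ consequently passes through a point

$$w=zc-se_1,\qquad z>0,\quad s\ge0,$$

other than its ends. At this point

$$f:=w\cdot v_2=w\cdot v_3=\tau z+s/2>0 .$$

With $\eta$ a unit tangent to the arc at $w$, write

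$$u_2=w\cos\ell_2+\eta\sin\ell_2,\qquad u_3=w\cos\ell_3-\eta\sin\ell_3 ,$$

where $\ell_2,\ell_3>0$ and $\ell_2+\ell_3\le\ell$. The inequalities $u_2\cdot v_2\le0$ and $u_3\cdot v_3\le0$ give

$$f\,(\cot\ell_2+\cot\ell_3)\ \le\ \eta\cdot(v_3-v_2)\ \le\ \sqrt3 .$$

The cotangent is convex and decreasing on $(0,\pi/2)$. Hence $2f\cot(\ell/2)\le\sqrt3$, which is (7). ∎

**Theorem 5**. *The equality $I(K)=4$ holds in each of the following cases.*

(a) *Every cone of $K$ has Euclidean diameter less than $2/\sqrt7$, that is, angular diameter less than $2\arctan(1/\sqrt6)=44.41\ldots^\circ$. In particular, this is so if $\delta<2/\sqrt7$.*

(b) *$K$ has constant width $1$, and some cone has angular diameter $\pi/3$.*

**Proof**. (a) Let $w_1,\dots,w_4$ be the vertices of a regular tetrahedron inscribed in $S^2$. By Theorem 1, the cones with interior cover less than a quarter of the sphere. After a uniformly random rotation, the expected number of points $-w_j$ lying in such cones is less than one. Fix a position in which there are none.

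Suppose that a cone $N$ is lit by no $w_j$. By (3), it lies in a cap with center $o$ and radius $r$, where $\sin r<1/\sqrt3$. Since $\sum_j(o\cdot w_j)^2=4/3$, some index, say $j=4$, has $|o\cdot w_4|\ge1/\sqrt3$. Then $u\cdot w_4$ has no zero on the cap. As $w_4$ does not light $N$, it is negative on $N$.

Put $c=-w_4$. The vectors $w_1,w_2,w_3$ are positive multiples of vectors $v_k$ with $\tau=1/\sqrt8$, and $c$ is not interior to $N$. Lemma 4 gives

$$\tan\frac\ell2\ \ge\ \frac{z+s}{\sqrt6}\ \ge\ \frac1{\sqrt6},$$

contrary to the hypothesis.

(b) If $u,u'\in N(x)$ are $\pi/3$ apart, then $x$, $x-u$ and $x-u'$ form a unit equilateral triangle in $K$. Place its center at the origin and write its vertices as $a_k=e_k/\sqrt3$. Let $c$ be a unit normal to its plane.

If $c$ is interior to a cone $N(x)$, then $\partial K$ is spherical near $x-c$, and $N(x-c)=\{-c\}$. After changing the sign of $c$ if necessary, we may thus assume that $c$ is interior to no cone. Take $\tau=3/5$ and use the four vectors $-c,v_1,v_2,v_3$.

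The cones in $\{u\cdot c<0\}$ are lit by $-c$. A cone in $\{u\cdot c>0\}$ is lit by some $v_k$. Otherwise (7) would give $\tan(\ell/2)>(z+s)/\sqrt3\ge1/\sqrt3$, and so $\ell>\pi/3$.

There remain the cones that meet the equator. For $u\in N(x)$, the point $x-u$ belongs to $K$, which has diameter $1$. Hence

$$2u\cdot(x-y)\ge|x-y|^2\qquad(y\in K).\tag{8}$$

Let $\{i,j,k\}=\{1,2,3\}$. The cone $N(a_k)$ contains $a_k-a_i$ and $a_k-a_j$, and with them the closed equatorial arc of length $\pi/3$ centered at $e_k$. Adding (8) for $y=a_i$ and $y=a_j$ shows that $u\cdot e_k\ge1/\sqrt3$ on this cone. Thus $|u\cdot c|\le\sqrt{2/3}$ there, and

$$u\cdot v_k\ \ge\ \frac1{\sqrt3}-\frac35\sqrt{\frac23}\ >\ 0 .$$

Every other equatorial vector $u_0$ lies in the open arc of length $\pi/3$ centered at some $-e_k$. It is a normal at $x=a_k+u_0$, which lies on the open circular arc from $a_i$ to $a_j$ with center $a_k$. The vector $u_0$ is a positive combination of $x-a_i$ and $x-a_j$, and it gives equality in (8) for $y=a_i$ and for $y=a_j$.

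Every $u\in N(x)$ therefore satisfies $u\cdot u_0\ge u_0\cdot u_0=1$, so that $N(x)=\{u_0\}$. A single equatorial vector is lit by one of $v_1,v_2,v_3$. ∎

**Corollary 6**. *Every convex body of constant width in $\mathbb R^3$ can be covered by five smaller positive homothets of itself. Four are enough unless the largest angular diameter of its cones lies in the interval $[\,2\arctan(1/\sqrt6),\ \pi/3\,)$.*

**Proof**. The set of pairs of normals at a common boundary point is compact, so the largest diameter is attained. Now combine Theorems 3 and 5 with the equivalence between illumination and covering. ∎

**Concluding Remarks**.

The result falls short of the conjecture by one direction. Whether $I(K)$ can equal five remains open for the bodies excepted in Corollary 6.

Two difficulties stand in the way of extending the proof of Theorem 5(a). The first is that a cone of diameter greater than $44.42^\circ$ can escape all four vertices of a regular tetrahedron without containing any of the opposite points. The quarter of the sphere allowed by Theorem 1 is then no longer the only set to be avoided.

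The second is that an arc longer than $\arccos(1/\sqrt3)=54.7\ldots^\circ$ can escape the tetrahedron while having no area at all. Controlling families of such arcs appears to require the distances between points opposite to different cones, and not only the areas of the cones.
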